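\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\E_\theta}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of a central limit theorem for Hawkes processes]
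{A short proof of the central limit theorem for a partially observed system of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among $N$ Hawkes processes interacting through a Bernoulli($p$) graph, only $K$ are observed, over a long period. We give a short proof of Liu's central limit theorems for the estimators of $p$ in this model. In the subcritical case, the statistics are quadratic forms in the counts of a stationary cluster process, and a single cumulant bound controls all their fluctuations given the graph. In the supercritical case, a coupling with independent Poisson processes suffices. The proof removes two assumptions, and it corrects the limiting variances stated earlier in two subcritical regimes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Fix $p\in(0,1]$, $\mu>0$ and an integrable function $\phi:[0,\infty)\to[0,\infty)$, and put $\Lambda=\int_0^\infty\phi$. Let $\theta=(\theta_{ij})_{i,j\le N}$ have i.i.d. Bernoulli($p$) entries. Let $\Pi^1,\dots,\Pi^N$ be Poisson measures on $[0,\infty)^2$ with Lebesgue intensity, independent of each other and of $\theta$. The system under study is
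\begin{equation}\label{system}
Z^i_t=\int_0^t\!\int_0^\infty \one_{\{z\le\lambda^i_s\}}\Pi^i(ds,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}\phi(t-s)\,dZ^j_s .
\end{equation}
It has a unique solution, with $\E[Z^i_t]<\infty$, see \cite[Proposition 1]{DF}. One observes $Z^1,\dots,Z^K$ for some $K\le N$, and we write $\bar Z^K_t=K^{-1}\sum_{i\le K}Z^i_t$.

\subsection{An illustrating example}
Think of $Z^i$ as counting the posts of a user $i$, who follows $j$ when $\theta_{ij}=1$. A post is either spontaneous or a reply to an earlier post. A spontaneous post, with its replies, the replies to these, and so on, forms a thread. Given the graph, different threads are independent. Our subcritical proof is built on this independence.

\subsection{Motivations and main goals}
Delattre and Fournier \cite{DF} showed how to estimate $p$ without knowing $\mu$, $\phi$ or the graph when $K=N$, and Liu \cite{L1} treated $K\le N$. Asymptotic normality was obtained by Liu \cite{L2}, and the subcritical part was revised by Liu, Xu and Zhang \cite{LXZ}. These proofs expand the estimators along the martingales of the system. They bound a long list of remainders separately, and they import many estimates from \cite{DF,L1}. Our goal is a short proof that uses none of those estimates.

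\subsection{Assumptions}
In the subcritical case we suppose, for some $q>3$, that
\begin{equation}\tag{$H(q)$}
0<\Lambda p<1\qquad\text{and}\qquad \int_0^\infty s^q\phi(s)\,ds<\infty .
\end{equation}
In the supercritical case we suppose that
\begin{equation}\tag{$A$}
\phi(s)=e^{-bs}\qquad\text{with}\qquad 0<b<p .
\end{equation}

\subsection{The result in the subcritical case}
Let $\Delta=t/(2\lfloor t^{1-4/(q+1)}\rfloor)$. The three statistics of \cite{L1} are
\begin{gather*}
\e=\frac{\bar Z^K_{2t}-\bar Z^K_t}{t},\qquad
\cV=\frac NK\sum_{i\le K}\Big(\frac{Z^i_{2t}-Z^i_t}{t}-\e\Big)^2-\frac Nt\e,\\
\cX=2\cZ_{2\Delta}-\cZ_\Delta-\frac{N-K}K\e,\qquad\text{where}\quad
\cZ_\delta=\frac Nt\sum_{k=t/\delta+1}^{2t/\delta}\big(\bar Z^K_{k\delta}-\bar Z^K_{(k-1)\delta}-\delta\e\big)^2 .
\end{gather*}
The estimator is $\hat p=\Psi(\e,\cV,\cX)$, where
\[
\Psi(u,v,w)=\frac{u^2(1-\sqrt{u/w})^2}{v+u^2(1-\sqrt{u/w})^2}\quad\text{if }u,v,w>0,
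\]
and $\Psi=0$ elsewhere. Its error involves the three rates
\[
r_1=\frac1{\sqrt K},\qquad r_2=\frac N{t\sqrt K},\qquad r_3=\frac NK\sqrt{\frac\Delta t}.
\]

\begin{theorem}\label{sub}
Assume $H(q)$ for some $q>3$, and $p<1$. Let $(N,K,t)\to(\infty,\infty,\infty)$ with $r_1+r_2+r_3\to0$.

(i) If $r_2+r_3=o(r_1)$, then
\[
\frac{\hat p-p}{r_1}\tod\cN\big(0,\,2p^2(1-p)^2\big).
\]

(ii) If $r_1+r_3=o(r_2)$, then
\[
\frac{\hat p-p}{r_2}\tod\cN\Big(0,\,\frac{2(1-\Lambda p)^2}{\mu^2\Lambda^4}\Big).
\]

(iii) If $r_1+r_2=o(r_3)$ and $K/N\to\gamma\in[0,1]$, then
\[
\frac{\hat p-p}{r_3}\tod\cN\Big(0,\,\frac{10(1-p)^2}{\Lambda^2}\big((1-\gamma)(1-\Lambda p)^3+\gamma(1-\Lambda p)\big)^2\Big).
\]
\end{theorem}

This is \cite[Theorem 1.1]{L2} and \cite[Theorem 2.1]{LXZ}, with the corrections described in Remarks \ref{constants} and \ref{pone}. Both papers also assume $\int\phi^2<\infty$ and $Ne^{-cK}\to0$ for a specific $c>0$; we need neither. All three regimes occur. For $K=N$ they are $N\ll t/\Delta$, $\ t\Delta\ll N\ll t^2$ and $t/\Delta\ll N\ll t\Delta$, respectively.

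\begin{remark}\label{constants}
The variances printed earlier differ from ours as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & \cite{L2} & \cite{LXZ} & here\\ \hline
(i) factor of $p^2(1-p)^2$ & $\mu^{-4}$ & $1$ & $2$\\
(ii) power of $1-\Lambda p$ & $1$ & $2$ & $2$\\
(iii) leading factor & $3/(2\mu^2)$ & $6$ & $10$
\end{tabular}
\end{center}
The earlier statements of (i) and (iii) therefore cannot hold as printed. Our two constants are easy to check. Let $g,g'$ be independent standard Gaussian variables. In (i), the $2$ is $\Var(g^2)$; the sum over $j\ne j'$ in the proof of \cite[Lemma 3.6]{L2} contains each product twice. In (iii), two consecutive blocks of length $\Delta$ contribute $2(g+g')^2-g^2-g'^2$, whose variance is $20$, that is, $10$ per block. In \cite[Section 5.3]{L2}, doubling $\Delta$ is treated as halving the time window, which changes this variance.
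\end{remark}

\subsection{The result in the supercritical case}
Here the estimator of \cite{L1} is $\cP=(1+\cU)^{-1}\one_{\{\cU\ge0\}}$, where
\[
\cU=\frac{N}{K(\bar Z^K_t)^2}\Big(\sum_{i\le K}(Z^i_t-\bar Z^K_t)^2-K\bar Z^K_t\Big)\one_{\{\bar Z^K_t>0\}} .
\]
The next statement is \cite[Theorem 1.4]{L2}.

\begin{theorem}\label{super}
Assume $(A)$ and $p<1$, and put $\alpha=p-b$. Let $(N,K,t)\to(\infty,\infty,\infty)$ with $N/(\sqrt Ke^{\alpha t})\to0$ and $N/e^{\alpha t}\to\infty$. Then
\[
\frac{\sqrt Ke^{\alpha t}}N(\cP-p)\tod\cN\Big(0,\frac{2\alpha^4p^2}{\mu^2}\Big).
\]
\end{theorem}

\begin{remark}\label{pone}
The earlier statements allow $p=1$, but this value has to be excluded. When $p=1$, Propositions \ref{second} and \ref{propU} show that $\cV$ and $\cU$ are negative with probability tending to $1/2$, and the estimators then equal $0$. If the truncations $v>0$ and $\cU\ge0$ are dropped from the definitions, our proofs give both theorems for $p=1$ too.
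\end{remark}

\subsection{References and earlier methods}
The graph functionals of Section \ref{matrix} come from \cite{DF,L1}. The leading terms in regime (i) and in the supercritical case were identified in \cite{L2}, which also ends with the delta method.

The other ingredients have classical sources. The cluster representation is due to Hawkes and Oakes \cite{HO}, and the covariance formula to Hawkes \cite{H}. Cumulants of Hawkes processes were computed from clusters by Jovanovi\'c, Hertz and Rotter \cite{JHR}. Deducing normality of quadratic statistics from summable cumulants is the method of Leonov and Shiryaev \cite{LS} and Brillinger \cite{Br}; see Janson \cite{J} for a counting argument of the kind used in our appendix. Tang, Kresin, Baeumer and Wang \cite{TKBW} apply this method to Hawkes processes of fixed dimension. We need bounds that are uniform in $N$, and we get them by exponential tilting; see Leblanc \cite{Le} for exponential moments of Hawkes processes in general. The cancellation of the bias in Section \ref{secthird} is that of the flat-top windows of Politis and Romano \cite{PR}. The coupling of Section \ref{secsuper} is the mean-field coupling of Delattre, Fournier and Hoffmann \cite{DFH}.

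\subsection{Plan of the paper}
Section \ref{prelim} reduces the subcritical problem to a stationary one and proves a limit theorem for quadratic forms. Section \ref{matrix} treats the graph. Sections \ref{secsecond} and \ref{secthird} apply the limit theorem to $\cV$ and $\cX$, and Section \ref{final} proves Theorem \ref{sub}. Sections \ref{secsuper} and \ref{finalsuper} prove Theorem \ref{super}. The appendix contains an elementary summation lemma.

\subsection{Important notation}
Limits are taken along a sequence of triples $(N,K,t)$, and $N$ is always large. A subscript $\theta$ means conditioning on $\theta$, and $\kappa_\theta$ denotes conditional joint cumulants. We write $\|\cdot\|$ for the Euclidean norm and its operator norm. The vector $\one\in\R^N$ has all entries $1$, the matrix $I_K$ projects on the first $K$ coordinates, and $\one_K=I_K\one$. The average of all coordinates of a vector $\bu$ is $\bar\bu$, and that of its first $K$ coordinates is $\bar\bu^K$. We set
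\[
A=\theta/N,\qquad A_0=p\one\one^T/N,\qquad W=A-A_0,\qquad x=W\one .
\]

There is a constant $C_0$ such that an $N\times N$ matrix with independent centered entries in $[-1,1]$ has norm at most $C_0\sqrt N$ with probability at least $1-2e^{-N}$, see \cite[Theorem 4.4.5]{V}. By this and Hoeffding's inequality, the event
\[
\Omega_N=\big\{\|W\|\le C_0N^{-1/2},\ \|W\one\|_\infty\le N^{-1/4},\ \|W^T\one\|_\infty\le N^{-1/4}\big\}
\]
has probability tending to $1$. We work on $\Omega_N$, and variables defined only there are set to $0$ outside it. Constants $C$ and the symbols $O$, $o$ are uniform in $\theta\in\Omega_N$, while $O_P$, $o_P$ refer to the joint law of the graph and the process. Finally, if the pair $(\bu,\bv)$ is independent of $\theta$, a second moment computation gives
\begin{equation}\label{bilin}
\langle\bu,W\bv\rangle=\|\bu\|\,\|\bv\|\,O_P(1/N).
\end{equation}

\section{Preliminaries for the subcritical case}\label{prelim}
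Until the end of Section \ref{final}, we assume $H(q)$ with $q>3$, and $r_1+r_2+r_3\to0$. The value $p=1$ is allowed before Section \ref{final}.

\subsection{Some notation}
Put $m=1/(1-\Lambda p)$ and $a=(1+\Lambda p)/2<1$. On $\Omega_N$, the norm, the row sums and the column sums of $\Lambda A$ are at most $a$. We can thus define
\[
Q=\sum_{n\ge0}(\Lambda A)^n,\qquad \ell=Q\one,\qquad c=Q^T\one_K,
\]
and $\|Q\|$ and $\|\ell\|_\infty$ are at most $1/(1-a)$. The entries of $A$ are at most $1/N$, so $(A^n)_{ij}\le N^{-1}(a/\Lambda)^{n-1}$ for $n\ge1$. Therefore
\begin{equation}\label{psi}
R_{ij}:=\sum_{n\ge1}(A^n)_{ij}\,\phi^{*n}\le\frac\psi N,\qquad\text{where}\quad\psi=\sum_{n\ge1}(a/\Lambda)^{n-1}\phi^{*n}.
\end{equation}
Convexity of $s\mapsto s^q$ gives $\int s^q\phi^{*n}\le n^q\Lambda^{n-1}\int s^q\phi$, whence $\int(1+s^q)\psi(s)\,ds<\infty$.

\subsection{An auxiliary stationary process}
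Fix $\theta\in\Omega_N$. Equip $\Sp=\{1,\dots,N\}\times\R$ with the product $d\xi$ of counting and Lebesgue measures. Let a point $(j,s)$ have children according to a Poisson process with intensity $A_{ij}\phi(u-s)$ at $(i,u)$, $u>s$, and let the children reproduce independently by the same rule. The \emph{cluster} $\cC_\xi$ is the counting measure of $\xi$ and all its descendants, and $|\cC_\xi|$ is its total mass. Each point has at most $a$ children on average, so clusters are finite. The mean measure of the points of type $i$ in $\cC_{(j,0)}$ is
\[
\Gamma_{ij}(ds)=\one_{\{i=j\}}\delta_0(ds)+R_{ij}(s)\,ds,
\]
and its mass is $Q_{ij}$.

Take a Poisson process of immigrants with intensity $\mu\,d\xi$ on $\Sp$, give them independent clusters, and let $\Xi$ be the sum of these clusters. The process $\Xi$ is stationary in time, with intensity $\mu\ell_i$ on $\{i\}\times\R$. The cluster representation (\cite{HO}, \cite[Example 8.3(c)]{DV}) says that the clusters of the immigrants with nonnegative times add up to a process with the conditional law of the solution of \eqref{system}. We realize $Z$ in this way.

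\begin{lemma}\label{stat}
With probability tending to $1$, $Z$ and $\Xi$ have the same points in $\{1,\dots,N\}\times(t,2t]$.
\end{lemma}

\begin{proof}
By \eqref{psi}, the immigrants with negative times have on average at most $\mu Nt\int_t^\infty\psi\le CNt^{1-q}$ descendants in this set. Since $N\le N^2/K=r_2^2t^2$ and $q>3$, this tends to $0$.
\end{proof}

\emph{From now on, $\e$, $\cV$ and $\cX$ are computed from $\Xi$.} As the clusters form a Poisson process, Campbell's formula gives
\begin{equation}\label{campbell}
\kappa_\theta\big(\Xi(D_1),\dots,\Xi(D_k)\big)=\mu\int_\Sp\Et\big[\cC_\xi(D_1)\cdots\cC_\xi(D_k)\big]\,d\xi
\end{equation}
for Borel sets $D_1,\dots,D_k$ of finite measure. These integrals are finite by the next lemma.

\begin{lemma}\label{tilt}
For each $k\ge0$ and each Borel set $D\subset\Sp$,
\[
\mu\int_\Sp\Et\big[\cC_\xi(D)\,|\cC_\xi|^k\big]\,d\xi\le C_k|D| .
\]
\end{lemma}

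\begin{proof}
Fix $\beta\in(1,1/a)$, so that $\delta:=\log\beta-a(\beta-1)>0$. Let $\Et'$ refer to the model with kernel $\beta\phi$, whose clusters are also finite. The likelihood ratio of a family tree in this model, relative to the original one, is a product over the points of the tree. A point with $n$ children, whose original mean number of children is $a'\le a$, contributes the Poisson factor $\beta^ne^{-(\beta-1)a'}$. There are $|\cC_\xi|-1$ children in all, so the ratio is at least $\beta^{-1}e^{\delta|\cC_\xi|}$. Hence
\[
\mu\int_\Sp\Et\big[\cC_\xi(D)e^{\delta|\cC_\xi|}\big]d\xi\le\beta\mu\int_\Sp\Et'[\cC_\xi(D)]\,d\xi=\beta\,\Et'[\Xi(D)]\le\frac{\beta\mu|D|}{1-\beta a}.
\]
The last step holds because the row sums of $\beta\Lambda A$ are at most $\beta a$.
\end{proof}

\begin{lemma}\label{cov}
For bounded intervals $J,J'$,
\[
\Cov_\theta\big(\Xi(\{i\}\times J),\Xi(\{j\}\times J')\big)=\int_\R|J\cap(J'-h)|\,\rho_{ij}(dh),
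\]
where $\rho_{ij}$ is a measure of mass $\mu\sum_k\ell_kQ_{ik}Q_{jk}$. Moreover $\rho_{ij}=\mu\ell_i\one_{\{i=j\}}\delta_0+\rho'_{ij}$, with $\rho'_{ij}\ge0$ and $\int(1+|h|^q)\rho'_{ij}(dh)\le C/N$.
\end{lemma}

\begin{proof}
By \eqref{campbell}, $\Cov_\theta(\Xi(D),\Xi(D'))$ is the mean number of pairs in $D\times D'$ that lie in a common cluster. Sort them by their last common ancestor $\xi$, each point counting as its own ancestor. Either $\xi$ belongs to the pair, or the two points descend from distinct children of $\xi$. Put $f=\one_D(\xi)$ and $g=\Et[\cC_\xi(D)]$, and define $f',g'$ likewise. The children form a Poisson process, so $\xi$ accounts on average for
\[
ff'+f(g'-f')+(g-f)f'+(g-f)(g'-f')=gg'
\]
pairs. Integrating against the intensity of $\Xi$, we find that the covariance in the statement is $\mu\sum_k\ell_k\int\Gamma_{ik}(J-s)\Gamma_{jk}(J'-s)\,ds$. So we may take for $\rho_{ij}$ the image of $\mu\sum_k\ell_k\Gamma_{ik}\otimes\Gamma_{jk}$ under $(u,v)\mapsto v-u$. The product of the Dirac parts gives the atom. By \eqref{psi}, the rest consists of two measures with moments $O(1/N)$ and $N$ measures with moments $O(1/N^2)$.
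\end{proof}

\subsection{A limit theorem for quadratic forms}

\begin{prop}\label{quad}
Let $D_1,\dots,D_n\subset\Sp$ be disjoint deterministic sets of common measure $\nu$, with $n\to\infty$ and $\nu\to\infty$. Put $\eta_i=\nu^{-1/2}(\Xi(D_i)-\Et[\Xi(D_i)])$, and let $\Sigma$ be the conditional covariance matrix of $\eta$. Let $B$ be a deterministic symmetric matrix with $\max_i\sum_j|B_{ij}|\le C$. Then
\[
G=n^{-1/2}\big(\langle\eta,B\eta\rangle-\tr(B\Sigma)\big)
\]
is $O_P(1)$. If moreover $2n^{-1}\tr((B\Sigma)^2)\to\sigma^2$ in probability, then $G\tod\cN(0,\sigma^2)$.
\end{prop}

\begin{proof}
Since $\sum_i\cC_\xi(D_i)\le|\cC_\xi|$, formula \eqref{campbell} and Lemma \ref{tilt} give, for $k\ge2$,
\begin{equation}\label{rows}
\max_{i_1}\sum_{i_2,\dots,i_k}|\kappa_\theta(\eta_{i_1},\dots,\eta_{i_k})|\le C_k\nu^{1-k/2}.
\end{equation}
By the formula for cumulants of products (\cite{LS}, \cite[Theorem 2.3.2]{Br}), the $k$-th conditional cumulant of $\langle\eta,B\eta\rangle$ is
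\[
\sum_\pi\ \sum_{i_1,\dots,i_{2k}}\ \prod_{l=1}^kB_{i_{2l-1}i_{2l}}\prod_{P\in\pi}\kappa_\theta(\eta_{i_j}:j\in P).
\]
Here $\pi$ runs over the partitions of $\{1,\dots,2k\}$ whose blocks, together with the pairs $\{2l-1,2l\}$, form a connected family of sets. Partitions with a singleton contribute $0$, as $\eta$ is centered. By \eqref{rows} and Lemma \ref{sum}, each of the others contributes $O(n)$. So the $k$-th conditional cumulant of $G$ is $O(n^{1-k/2})$ for $k\ge2$. In particular $G=O_P(1)$, since $\Et[G]=0$.

For $k=2$, the partitions $\{13\}\{24\}$ and $\{14\}\{23\}$ contribute $\tr((B\Sigma)^2)$ each, and $\{1234\}$ contributes $O(n/\nu)$. Under the additional hypothesis, the conditional cumulants of $G$ are thus bounded and converge in probability to those of $\cN(0,\sigma^2)$. The same follows for the conditional moments. Bounded convergence and the method of moments finish the proof.
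\end{proof}

\section{Limit theorems for the random matrix in the subcritical case}\label{matrix}

\subsection{First estimator}
We compare $Q$ with $Q_0=(I-\Lambda A_0)^{-1}=I+(m-1)\one\one^T/N$. Put $y=\ell-m\one=(Q-Q_0)\one$.

\begin{lemma}\label{resolvent}
We have $\|Q-Q_0\|\le CN^{-1/2}$, and $\langle\bu,(Q-Q_0)\bv\rangle=\|\bu\|\|\bv\|\,O_P(1/N)$ for deterministic $\bu,\bv$. In particular,
\[
\|y\|\le C,\qquad\bar y=O_P(1/N),\qquad\bar\ell^K=m+O_P((NK)^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $Q-Q_0=\Lambda Q_0WQ=\Lambda Q_0WQ_0+\Lambda^2Q_0WQWQ_0$, and use $\|W\|\le C_0N^{-1/2}$ and \eqref{bilin}.
\end{proof}

\subsection{Second estimator}
The variables $\sqrt Nx_i$ are i.i.d. normalized binomial variables, with variance $p(1-p)$. Their moments converge to those of $\cN(0,p(1-p))$. Lyapunov's theorem therefore gives, for any value of $\Lambda$,
\begin{equation}\label{G1}
G_1:=\sqrt K\Big(\frac NK\|I_Kx\|^2-p(1-p)\Big)\tod\cN\big(0,2p^2(1-p)^2\big).
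\end{equation}

\begin{lemma}\label{Vinf}
We have $\|I_Ky\|^2=O_P(K/N)$ and
\[
\cV_\infty:=\mu^2\frac NK\sum_{i\le K}(\ell_i-\bar\ell^K)^2=(\mu\Lambda m)^2\big(p(1-p)+r_1G_1\big)+O_P(1/K).
\]
\end{lemma}

\begin{proof}
The equation $\ell=\one+\Lambda A\ell$ reads $y=\Lambda mx+e$, with $e=\Lambda p\bar y\one+\Lambda Wy$. By Lemma \ref{resolvent}, $\|e\|=O_P(N^{-1/2})$. Substituting once more,
\[
\langle I_Kx,e\rangle=\Lambda p\bar y\langle\one_K,x\rangle+\Lambda\langle I_Kx,We\rangle+\Lambda^2m\langle I_Kx,Wx\rangle .
\]
The first two terms are $O_P(1/N)$, because $\|x\|\le C_0$ and $\langle\one_K,x\rangle=O_P(1)$ by \eqref{bilin}.

For the third, condition on $x$, that is, on the row sums of $\theta$. The rows remain independent, and each has exchangeable entries with a fixed sum. So the covariance matrix of a row of $\theta$ is a multiple of $I-\one\one^T/N$ with diagonal at most $1/4$, and its norm is at most $1$. The $(Wx)_i$ are thus conditionally independent, with means $x_i\bar x$ and variances at most $\|x\|^2/N^2$. As $\bar x=O_P(1/N)$ by \eqref{bilin},
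\[
\langle I_Kx,Wx\rangle=\bar x\|I_Kx\|^2+\|x\|^2O_P(1/N)=O_P(1/N).
\]
Hence $\|I_Ky\|^2=\Lambda^2m^2\|I_Kx\|^2+O_P(1/N)$. Both claims now follow from \eqref{G1}, since $\sum_{i\le K}(\ell_i-\bar\ell^K)^2=\|I_Ky\|^2-K(\bar\ell^K-m)^2$ and the last term is $O_P(1/N)$.
\end{proof}

\subsection{Third estimator}
Put $\cA=\mu K^{-1}\sum_{j\le N}c_j^2\ell_j$. Since $\|c\|\le C\sqrt K$, we have $\cA\le C$.

\begin{lemma}\label{Xinf}
We have $\cA=\mu\bar\ell^K+\mu(m^3-m)K/N+O_P(1/N)$. Consequently,
\[
\cX_\infty:=\frac NK\cA-\frac{N-K}K\mu\bar\ell^K=\mu m^3+O_P(1/K),
\]
and $\cA\to\mu m(1-\gamma+\gamma m^2)$ in probability if $K/N\to\gamma$.
\end{lemma}

\begin{proof}
Write $c=c^0+d$, with $c^0=Q_0\one_K=\one_K+(m-1)\frac KN\one$ and $d=(Q-Q_0)^T\one_K$. Put $z_j=(c^0_j)^2-\one_{\{j\le K\}}$. Then $0\le z_j\le CK/N$ and $\sum_jz_j=(m^2-1)K^2/N$. Expanding,
\[
\sum_jc_j^2\ell_j-K\bar\ell^K-m\sum_jz_j=\langle z,y\rangle+2m\langle c^0,d\rangle+\sum_jd_j^2\ell_j+2\sum_jc_j^0y_jd_j .
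\]
It suffices to see that each term on the right is $O_P(K/N)$. For the first two this is Lemma \ref{resolvent}, as $\|z\|\le CK/\sqrt N$ and $\|c^0\|\le m\sqrt K$. For the third, use $\|d\|^2\le CK/N$. For the fourth, use the Cauchy--Schwarz inequality and $\sum_j(c_j^0y_j)^2=\|I_Ky\|^2+\sum_jz_jy_j^2=O_P(K/N)$.
\end{proof}

\section{Limit theorems for the first and the second estimators}\label{secsecond}

\begin{prop}\label{second}
We have $\e=\mu\bar\ell^K+O_P((Kt)^{-1/2})$ and
\[
\cV=\cV_\infty+r_2G_2+\sqrt{r_1r_2\cV_\infty}\;O_P(1)+o_P(r_2),\qquad\text{where}\quad G_2\tod\cN(0,2\mu^2m^2).
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{quad} with $n=K$, $D_i=\{i\}\times(t,2t]$ and $B=I$, and call the resulting variable $G_2$. By Lemma \ref{cov}, $\Sigma_{ij}=\mu\ell_i\one_{\{i=j\}}+O(1/N)$. Therefore
\[
\|\Sigma\|\le C,\qquad\tr\Sigma=K\mu\bar\ell^K+O(1),\qquad\tr(\Sigma^2)=\mu^2\sum_{i\le K}\ell_i^2+O(1).
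\]
Since $\|\ell-m\one\|\le C$, we get $K^{-1}\tr(\Sigma^2)\to\mu^2m^2$, which identifies the limit of $G_2$. Next, $\e=\mu\bar\ell^K+\bar\eta/\sqrt t$ and $\bar\eta=O_P(K^{-1/2})$, which is the first claim. Expanding the squares in $\cV$ gives
\[
\cV-\cV_\infty=\frac N{Kt}\big(\|\eta\|^2-K\mu\bar\ell^K\big)+\frac{2\mu N}{K\sqrt t}\sum_{i\le K}(\ell_i-\bar\ell^K)\eta_i-\frac Nt\Big(\bar\eta^2+\frac{\bar\eta}{\sqrt t}\Big).
\]
The first term is $r_2(G_2+O(K^{-1/2}))$. The second is conditionally centered, with conditional variance at most $C\cV_\infty N/(Kt)=Cr_1r_2\cV_\infty$. The third is $r_2\,O_P(K^{-1/2}+t^{-1/2})$.
\end{proof}

\section{A limit theorem for the third estimator}\label{secthird}

\begin{prop}\label{third}
We have $\cX=\cX_\infty+r_3G_3+o_P(r_3)$, where $G_3=O_P(1)$. If $K/N\to\gamma$, then $G_3\tod\cN\big(0,10\mu^2m^2(1-\gamma+\gamma m^2)^2\big)$.
\end{prop}

\begin{proof}
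Apply Proposition \ref{quad} with the even integer $n=t/\Delta$, the sets $D_i=\{1,\dots,K\}\times(t+(i-1)\Delta,t+i\Delta]$, and the block diagonal matrix $B$ with blocks $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Call the resulting variable $G_3$. Note that $r_3=N/(K\sqrt n)$ and
\begin{equation}\label{ZZ}
2\cZ_{2\Delta}-\cZ_\Delta=\frac N{Kn}\Big(2\sum_{i\le n/2}(\eta_{2i-1}+\eta_{2i}-2\bar\eta)^2-\sum_{i\le n}(\eta_i-\bar\eta)^2\Big)
=\frac N{Kn}\big(\langle\eta,B\eta\rangle-3n\bar\eta^2\big).
\end{equation}

By Lemma \ref{cov}, the measure $\rho=K^{-1}\sum_{i,j\le K}\rho_{ij}$ has mass $\cA$ and satisfies $\int(1+|h|^q)\rho(dh)\le C$. Moreover $\Sigma_{ij}=\sigma_{j-i}$, where
\[
\sigma_k=\sigma_{-k}=\int_\R\big(1-|h/\Delta-k|\big)_+\,\rho(dh).
\]
The integrands are nonnegative and add up to $1$ as $k$ ranges over $\mathbb Z$. Those with $|k|\ge2$ vanish on $[-\Delta,\Delta]$. Therefore
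\[
\sum_{k\in\mathbb Z}\sigma_k=\cA,\qquad\sum_{k\ne0}\sigma_k\le\int\frac{|h|}\Delta\,\rho(dh)\le\frac C\Delta,\qquad\sum_{|k|\ge2}\sigma_k\le\rho(|h|>\Delta)\le\frac C{\Delta^q}.
\]
The first two relations give $\|\Sigma-\cA I\|\le C/\Delta$. As $\tr(B^2)=5n$, we obtain
\[
2n^{-1}\tr((B\Sigma)^2)=10\cA^2+O(1/\Delta),
\]
and Lemma \ref{Xinf} identifies the limit of $G_3$. The first and third relations give
\[
\tr(B\Sigma)=n(\sigma_{-1}+\sigma_0+\sigma_1)=n\cA+O(n\Delta^{-q}).
\]
Inserting this in \eqref{ZZ}, we find
\[
\frac{\cX-\cX_\infty}{r_3}=G_3+O(\sqrt n\Delta^{-q})-3\sqrt n\,\bar\eta^2-\frac{N-K}N\sqrt n\,(\e-\mu\bar\ell^K).
\]
The last three terms tend to $0$ in probability. Indeed $n\le t$ and $\Delta^q\ge2^{-q}t^3$; next $\Et[\bar\eta^2]\le C/n$; and $\sqrt n(\e-\mu\bar\ell^K)=O_P((K\Delta)^{-1/2})$ by Proposition \ref{second}.
\end{proof}

\section{The final result in the subcritical case}\label{final}

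\begin{proof}[Proof of Theorem \ref{sub}]
Put $r=r_1+r_2+r_3$ and $(u_*,v_*,w_*)=(\mu m,(\mu\Lambda m)^2p(1-p),\mu m^3)$. By Sections \ref{matrix} to \ref{secthird},
\begin{align*}
\e-u_*&=o_P(r),\\
\cV-v_*&=(\mu\Lambda m)^2r_1G_1+r_2G_2+O_P(\sqrt{r_1r_2})+o_P(r),\\
\cX-w_*&=r_3G_3+o_P(r),
\end{align*}
and all three differences are $O_P(r)$. As $v_*>0$, the function $\Psi$ is smooth near $(u_*,v_*,w_*)$. There $\Psi=f^2/(v+f^2)$ with $f=u(1-\sqrt{u/w})$. At that point $f=\mu\Lambda mp$, $\ v+f^2=(\mu\Lambda m)^2p$ and $\partial_wf=1/(2m^3)$, so that
\[
\Psi=p,\qquad\partial_v\Psi=-\frac1{(\mu\Lambda m)^2},\qquad\partial_w\Psi=\frac{1-p}{\mu\Lambda m^4}.
\]
Taylor's formula yields
\[
\hat p-p=-r_1G_1-\frac{r_2G_2}{(\mu\Lambda m)^2}+\frac{(1-p)\,r_3G_3}{\mu\Lambda m^4}+O_P(\sqrt{r_1r_2})+o_P(r).
\]
In each of the three regimes $\sqrt{r_1r_2}=o(r)$, and only one of the first three terms survives division by the dominant rate. The limit laws of $G_1,G_2,G_3$, with $m=1/(1-\Lambda p)$, give the stated variances. Lemma \ref{stat} transfers the result from $\Xi$ to $Z$.
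\end{proof}

\section{Analysis of the process in the supercritical case}\label{secsuper}
We now assume $(A)$ and the regime of Theorem \ref{super}, allowing $p=1$ until the last proof. We use the construction \eqref{system}, and of Sections \ref{prelim} to \ref{final} we only need \eqref{G1}. Put
\[
f_s=\frac\mu\alpha(e^{\alpha s}-1),\qquad\nu_s=\mu+pf_s,\qquad\tau=\int_0^t\nu_s\,ds\sim\frac{\mu p}{\alpha^2}e^{\alpha t}.
\]
The regime reads $r:=N/(\sqrt K\tau)\to0$ and $\tau/N\to0$. In particular $t=O(\log N)$.

Consider the $\R^N$-valued processes $M_s=Z_s-\int_0^s\lambda_u\,du$ and $Y_s=\int_0^{s-}e^{-b(s-u)}dZ_u$. Given $\theta$, the $M^i$ are orthogonal martingales with $[M^i]=Z^i$. We have $\lambda_s=\mu\one+AY_s$, and variation of constants gives
\begin{equation}\label{Y}
Y_s=\int_0^{s-}e^{(A-bI)(s-u)}(\mu\one\,du+dM_u).
\end{equation}
Let $P^i_s=\int_0^s\!\int_0^\infty\one_{\{z\le\nu_u\}}\Pi^i(du,dz)$ and $\tilde P^i_s=P^i_s-\int_0^s\nu_u\,du$. The $P^i$ are i.i.d. Poisson processes, \emph{independent of $\theta$}. Below, $\|\cdot\|_{L^k}$ is the norm given $\theta$.

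\begin{lemma}\label{coupling}
Uniformly in $i$, we have $\|Z^i_t-P^i_t\|_{L^2}=o(\tau)$ and $\|M^i_t-\tilde P^i_t\|_{L^4}=o(\sqrt\tau)$.
\end{lemma}

\begin{proof}
Let $u\le s\le t$. Since $\|A_0\|=p$ and $t\|W\|\to0$,
\[
\|e^{Au}\|\le Ce^{pu},\qquad\|e^{Au}-e^{A_0u}\|\le CtN^{-1/2}e^{pu}.
\]
As $e^{A_0u}\one=e^{pu}\one$, formula \eqref{Y} gives $\|\Et[Y_s]-f_s\one\|\le Cte^{\alpha s}$. The rows of $A$ have norm at most $N^{-1/2}$, and $\lambda_s-\nu_s\one=A(Y_s-f_s\one)+f_sx$. Hence $|\Et[\lambda^i_s]-\nu_s|\le CN^{-1/4}e^{\alpha s}$. By \eqref{Y} again,
\[
\Var_\theta(\lambda^i_s)=\sum_j\int_0^s\big(Ae^{(A-bI)(s-u)}\big)_{ij}^2\,\Et[\lambda^j_u]\,du\le\frac CN\int_0^se^{2\alpha(s-u)}e^{\alpha u}du\le\frac CNe^{2\alpha s}.
\]
So $\int_0^t\|\lambda^i_s-\nu_s\|_{L^2}\,ds\le CN^{-1/4}\tau$.

The bracket $[M^i-\tilde P^i]$ counts the points of $\Pi^i$ between the graphs of $\lambda^i$ and $\nu$, and so has intensity $|\lambda^i-\nu|$. Splitting it into compensator and martingale, we see that its $L^2$ norm at time $t$ is at most $CN^{-1/4}\tau+C\sqrt\tau=o(\tau)$. This bracket dominates $|Z^i_t-P^i_t|$, which proves the first claim. The Burkholder--Davis--Gundy inequality gives the second.
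\end{proof}

It follows that $\bar Z^K_t/\tau\to1$ in probability, that $\|Z_t\|=O_P(\sqrt N\tau)$, and that $\|M^i_t\|_{L^4}\le C\sqrt\tau$.

\begin{lemma}\label{G4}
We have $G_4:=(\sqrt K\tau)^{-1}\sum_{i\le K}\big((M^i_t)^2-Z^i_t\big)\tod\cN(0,2)$.
\end{lemma}

\begin{proof}
The variables $((\tilde P^i_t)^2-P^i_t)/\tau$ are i.i.d. and centered, with variance $2$ and bounded fourth moment. Lyapunov's theorem gives the claim for them. The difference
\[
\big((M^i_t)^2-Z^i_t\big)-\big((\tilde P^i_t)^2-P^i_t\big)=2\int_0^tM^i_{s-}dM^i_s-2\int_0^t\tilde P^i_{s-}d\tilde P^i_s
\]
has $L^2$ norm $o(\tau)$ by Lemma \ref{coupling} and H\"older's inequality. These differences are orthogonal, being square integrable martingales driven by distinct $\Pi^i$. Their sum over $i\le K$ is therefore $o_P(\sqrt K\tau)$.
\end{proof}

Put $g(s)=(1-e^{-bs})/b$ and $H=\int_0^tY_s\,ds=\int_0^tg(t-s)\,dZ_s$. Coordinatewise $0\le H\le Z_t/b$, so $\|H\|=O_P(\sqrt N\tau)$ and $\bar H=O_P(\tau)$. From $Z_t=M_t+\mu t\one+AH$ we get
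\begin{equation}\label{decomp}
Z_t=(\mu t+p\bar H)\one+M_t+\bar Hx+S,\qquad\text{where}\quad S=W(H-\bar H\one).
\end{equation}

\begin{lemma}\label{rest}
We have $\|S\|=O_P(\sqrt\tau)$ and $\langle I_KM_t,S\rangle=o_P(\sqrt K\tau)$.
\end{lemma}

\begin{proof}
Let $F=\int_0^tg(t-s)\,d\tilde P_s$, so that $\|F\|=O_P(\sqrt{N\tau})$. Since $\lambda_s=(\mu+p\bar Y_s)\one+WY_s$, the vector $H-F$ equals, up to a multiple of $\one$,
\[
\int_0^tg(t-s)\,d(M-\tilde P)_s+W\int_0^tg(t-s)Y_s\,ds .
\]
The first term has norm $o_P(\sqrt{N\tau})$, by Lemma \ref{coupling} and because $g$ is bounded. The second has norm at most $\|W\|\|H\|/b=O_P(\tau)$, which is also $o_P(\sqrt{N\tau})$. Projecting orthogonally to $\one$ and applying $W$, we obtain $\|S-WF^\circ\|=o_P(\sqrt\tau)$, where $F^\circ=F-\bar F\one$. This proves the first claim.

Next, $\|I_K\tilde P_t\|=O_P(\sqrt{K\tau})$ and $\|I_K(M_t-\tilde P_t)\|=o_P(\sqrt{K\tau})$, so
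\[
\langle I_KM_t,S\rangle=\langle I_K\tilde P_t,WF^\circ\rangle+o_P(\sqrt K\tau).
\]
The pair $(\tilde P_t,F^\circ)$ is independent of $\theta$. By \eqref{bilin}, the scalar product on the right is $O_P(\sqrt K\tau/\sqrt N)$.
\end{proof}

\section{Proof of the main result in the supercritical case}\label{finalsuper}

\begin{prop}\label{propU}
We have $r^{-1}\big(\cU-(1-p)/p\big)\tod\cN(0,2)$.
\end{prop}

\begin{proof}
Average \eqref{decomp} over $i\le K$. By \eqref{bilin}, $\bar x^K=O_P((NK)^{-1/2})$. With Lemma \ref{rest} and $\tau=o(N)$, this gives
\begin{equation}\label{mean}
\bar Z^K_t-\mu t-p\bar H=\bar M^K_t+\bar H\bar x^K+\bar S^K=O_P(\sqrt{\tau/K}).
\end{equation}
Consequently
\[
\sum_{i\le K}(Z^i_t-\bar Z^K_t)^2=\|I_K(M_t+\bar Hx+S)\|^2+O_P(\tau).
\]
We expand the square. By Lemma \ref{rest}, $\|I_KS\|^2$ and $\langle I_KM_t,S\rangle$ are $o_P(\sqrt K\tau)$. So is
\[
\bar H\langle I_Kx,M_t+S\rangle=\tau\,\|I_Kx\|\,O_P(\sqrt\tau)=O_P\big(\sqrt K\tau\sqrt{\tau/N}\big),
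\]
where we used the orthogonality of the $M^i$ given $\theta$. By \eqref{G1}, $\bar H^2\|I_Kx\|^2=p(1-p)\bar H^2K/N+O_P(\sqrt K\tau^2/N)$, and this error is $o_P(\sqrt K\tau)$ as well. Finally $\|I_KM_t\|^2-K\bar Z^K_t=\sqrt K\tau G_4$. Altogether,
\[
\cU=\frac{1-p}p\Big(\frac{p\bar H}{\bar Z^K_t}\Big)^2+r\Big(\frac\tau{\bar Z^K_t}\Big)^2\big(G_4+o_P(1)\big).
\]
Since $r\tau=N/\sqrt K\ge\sqrt N$ and $t+\sqrt{\tau/K}=o(\sqrt N)$, relation \eqref{mean} gives $p\bar H/\bar Z^K_t=1+o_P(r)$. Lemma \ref{G4} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
As $p<1$, Proposition \ref{propU} shows that $\cU>0$ with probability tending to $1$. The derivative of $u\mapsto1/(1+u)$ at $(1-p)/p$ is $-p^2$, so $r^{-1}(\cP-p)\tod\cN(0,2p^4)$. It remains to recall that $r^{-1}\sim\mu p\alpha^{-2}\sqrt Ke^{\alpha t}/N$.
\end{proof}

\section{Appendix}
A finite family of nonempty sets is \emph{connected} if it can be ordered so that each set, except the first, meets an earlier one.

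\begin{lemma}\label{sum}
Let $P_1,\dots,P_L$ be a connected family with union $\{1,\dots,k\}$. For each $l$, let $F_l\ge0$ be a function of the indices $(i_j)_{j\in P_l}$, each ranging over $\{1,\dots,n\}$. Suppose that, whenever one of these indices is fixed, the sum of $F_l$ over the others is at most $C_l$. Then
\[
\sum_{i_1,\dots,i_k}\ \prod_{l=1}^LF_l\le n\prod_{l=1}^LC_l .
\]
\end{lemma}

\begin{proof}
Order the family as in the definition. If $L\ge2$, first sum over the indices, if any, that occur only in $F_L$. At least one index of $F_L$ stays fixed, so the result is at most $C_L$ times the product of the other factors. Remove $F_{L-1},\dots,F_2$ in the same way. The full sum of $F_1$ is at most $nC_1$.
\end{proof}

\end{document}
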